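# Quantum superconformal invariance of the B-RNS-GSS Type II superstring in Ramond-Ramond backgrounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The B-RNS-GSS Type II superstring in a curved background, constructed classically by Chandia and Gomide, is studied at the quantum level. Its action is identified with a manifestly $\mathcal N=(1,1)$ supersymmetric sigma model on target superspace, and its U(1) charge condition is shown to produce a Killing spinor of $OSp(9,1|32)$. It follows that the one-loop super-Weyl anomaly vanishes and the central charge is critical in every Type II supergravity background, to all orders in the fermions. When the Ramond-Ramond bispinor is invertible, as in $AdS_5\times S^5$, the result extends through three loops. For plane waves with arbitrary fluxes it holds to all orders in $\alpha'$.

## 1 Introduction

In the Ramond-Neveu-Schwarz (RNS) formalism, a consistent background is an $\mathcal N=(1,1)$ superconformal theory with central charge 15. This criterion is hard to apply with Ramond-Ramond flux, which couples to spin fields. The B-RNS-GSS formalism [1] avoids spin fields by adding spacetime spinor variables, and it keeps the RNS form of the BRST charge.

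The formalism was extended to curved heterotic backgrounds in [2], which also gave an $\mathcal N=(1,0)$ superfield description, and to Type II backgrounds by Chandia and Gomide [3]. They showed that the classical superconformal algebra, together with a U(1) charge condition, implies the supergravity constraints of [4]. Quantum consistency was left open, even for $AdS_5\times S^5$. Vertex operators have since been constructed [5], but we know of no loop analysis of the curved-background model.

In this paper the following will be shown.

1. The action of [3] is the component form of an $\mathcal N=(1,1)$ superspace action. Its classical consistency conditions are equivalent to the *generalized* supergravity equations of [6], which are weaker than the standard ones.
2. In every generalized supergravity background the model is one-loop scale invariant. In every standard Type II background, all components of the one-loop super-Weyl anomaly vanish and $c=15+O(\alpha'^2)$.
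3. If, in addition, the Ramond-Ramond bispinor is invertible, the anomaly vanishes through three loops and $c=15+O(\alpha'^4)$.
4. For plane waves with arbitrary fluxes, the anomaly vanishes and $c=15$ to all orders.

The loop statements use the known beta functions of the general $\mathcal N=(1,1)$ sigma model, which are quoted in Section 6. The new step is to show that every Type II background, with its Ramond-Ramond fields and fermions, solves the *NS-NS* field equations on a supermanifold of dimension $(10|32)$. It does so because it has a Killing spinor in an infinite-dimensional spinor module, whether or not it preserves spacetime supersymmetry.

The closest quantum results concern other worldsheet theories. For the Type II pure spinor string, the one-loop beta functions were computed in [7], and the vanishing of some of their components was verified. For $AdS_5\times S^5$ there is an all-orders pure spinor argument [8] and a one-loop result for supercoset sigma models [9].

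The geometry used here is that of doubled superspace [10, 11, 12]. Orthosymplectic spinors describe the Ramond-Ramond forms in [11, 12], and Butter [12] solved the Bianchi identities through dimension two, obtaining the vanishing of the generalized curvature scalar. Deriving field equations from Killing spinors by Lichnerowicz identities follows [13].

Section 2 recalls the classical model, and Section 3 rewrites it in worldsheet superspace. Section 4 introduces the Dirac operator, and Section 5 constructs the Killing spinor. The anomaly is evaluated in Section 6. Section 7 treats $AdS_5\times S^5$ and plane waves, and Section 8 lists what remains open. Two algebraic computations are given in the appendices.

## 2 Review of the B-RNS-GSS formalism in curved backgrounds

A background consists of a supervielbein $E^A=(E^a,E^\alpha,E^{\bar\alpha})$, a two-form $B$ with $H=dB$, and a bispinor $P^{\alpha\bar\beta}$. Apart from ghosts, the fields of integer spin have the Lagrangian

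$$L_0=\tfrac12\Pi_a\bar\Pi^a+\tfrac12\Pi^A\bar\Pi^BB_{BA}+d_\alpha\bar\Pi^\alpha+\bar d_{\bar\alpha}\Pi^{\bar\alpha}+d_\alpha\bar d_{\bar\alpha}P^{\alpha\bar\alpha},\tag{2.1}$$

where $\Pi^A=\partial Z^ME_M{}^A$ and $\bar\Pi^A=\bar\partial Z^ME_M{}^A$. There are also left-moving spin-$\frac12$ fields $(\Lambda^\alpha,\psi^a,w_\alpha)$ with U(1) charges $(1,0,-1)$, and their right-moving mirrors.

The U(1) condition of [3] requires every term of the action to have non-positive charges, and it requires

$$G=\tfrac12\psi^a(\Lambda\gamma_a\Lambda)+\Lambda^\alpha d_\alpha+\psi^a\Pi_a+w_\alpha\Pi^\alpha+(\text{cubic terms of charge}\le1),\tag{2.2}$$

with a mirror expression for $\widehat G$. The Poisson brackets

$$\{G,G\}=-2T,\qquad\{\widehat G,\widehat G\}=-2\widehat T,\qquad\{G,\widehat G\}=0\tag{2.3}$$

then determine the remaining couplings. The constraints that do not involve a connection are

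$$\begin{gathered}
T_{\alpha\beta c}=H_{\alpha\beta c}=-(\gamma_c)_{\alpha\beta},\quad T_{\bar\alpha\bar\beta c}=-H_{\bar\alpha\bar\beta c}=-(\gamma_c)_{\bar\alpha\bar\beta},\quad T_{\alpha\bar\beta c}=H_{\alpha\bar\beta c}=0,\\
T_{a\alpha}{}^{\bar\beta}=(\gamma_a)_{\alpha\gamma}P^{\gamma\bar\beta},\qquad T_{a\bar\alpha}{}^{\beta}=-(\gamma_a)_{\bar\alpha\bar\gamma}P^{\beta\bar\gamma},\\
H_{\alpha\beta\gamma}=H_{\alpha\beta\bar\gamma}=H_{\alpha bc}=T_{\alpha(bc)}=T_{\alpha\beta}{}^{\bar\gamma}=0,
\end{gathered}\tag{2.4}$$

together with the mirror of the last line.

Tseytlin and Wulff [6] solved the Bianchi identities subject to the constraints of dimension $\le0$ in (2.4). The solutions are the backgrounds of generalized supergravity, and in their frame they obey all of (2.4). With a single Lorentz connection, chosen so that $T_{\alpha b}{}^c=T_{\bar\alpha b}{}^c=0$, the only torsions of dimension $\frac12$ are

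$$T_{\alpha\beta}{}^\gamma=\delta_\alpha^\gamma\chi_\beta+\delta^\gamma_\beta\chi_\alpha-(\gamma^a)_{\alpha\beta}(\gamma_a\chi)^\gamma\tag{2.5}$$

and its mirror. Standard Type II supergravity is the case in which there is a dilaton superfield $\phi$ with

$$\chi_\alpha=\nabla_\alpha\phi,\qquad\chi_{\bar\alpha}=\nabla_{\bar\alpha}\phi.\tag{2.6}$$

The quantum theory has two more ingredients. One is a Fradkin-Tseytlin term with a scalar superfield $\phi$, which is arbitrary until we impose (2.6). The other is the non-minimal sector of [2]. On each side it consists of 16 bosonic pairs of weights $(0,1)$ and 16 fermionic pairs of weights $(\frac12,\frac12)$. We keep it as a free, decoupled superconformal theory with $c=48$.

Throughout, formulas with collective indices are written as for an ordinary manifold, and Koszul signs are understood.

## 3 $\mathcal N=(1,1)$ worldsheet superspace

In this section we show that (2.3) has exactly one solution for *any* $(E,B,P)$, and that this solution is a superspace sigma model. The field equations therefore come from the U(1) condition alone.

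### 3.1 Supercharges

Equip $TM\oplus T^*M$ with its natural pairing and the $H$-twisted Dorfman bracket. Let $V_+$ be spanned by

$$e_\alpha=E_\alpha,\qquad e_a=\tfrac1{\sqrt2}(E_a+\eta_{ab}E^b),\qquad e^\alpha=E^\alpha+P^{\alpha\bar\beta}E_{\bar\beta}.\tag{3.1}$$

Its orthogonal complement $V_-$ has the mirror frame, with $e_{\bar a}=(E_a-\eta_{ab}E^b)/\sqrt2$. Indices $I,J,L,N$ label the frame of $V_+$, barred ones label that of $V_-$, and $\mathcal A,\mathcal B,\dots$ run over both. The pairing $\eta_{\mathcal{AB}}$ is constant. Write $\partial_{\mathcal A}$ for the vector part of $e_{\mathcal A}$. The fluxes

$$F_{\mathcal{ABC}}=\langle[e_{\mathcal A},e_{\mathcal B}],e_{\mathcal C}\rangle$$

are totally antisymmetric, and the Jacobi identity reads

$$4\partial_{[\mathcal A}F_{\mathcal{BCD}]}=3F_{[\mathcal{AB}}{}^{\mathcal E}F_{\mathcal{CD}]\mathcal E}.\tag{3.2}$$

Each $e_{\mathcal A}$ defines a current $\mathcal J_{\mathcal A}$, obtained by contracting its vector part with the $B$-shifted momentum and its one-form part with $\partial_\sigma Z$. These currents obey [14]

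$$\{\mathcal J_{\mathcal A}(\sigma),\mathcal J_{\mathcal B}(\sigma')\}=F_{\mathcal{AB}}{}^{\mathcal C}\mathcal J_{\mathcal C}\,\delta(\sigma-\sigma')+\eta_{\mathcal{AB}}\,\delta'(\sigma-\sigma'),$$

and they act on functions as $\partial_{\mathcal A}$.

In the theory (2.1), the field $d_\alpha$ is a component of the shifted momentum, and $\Pi_a$ is such a component minus $\partial_\sigma Z^ME_{Ma}$. Also $\Pi^\alpha=-\bar d_{\bar\beta}P^{\alpha\bar\beta}-2\partial_\sigma Z^ME_M{}^\alpha$. Hence $(d_\alpha,\Pi_a,\Pi^\alpha)$ are constant multiples of the currents of (3.1), once the orientation of $\sigma$ is fixed and constants are absorbed in $B$ and $P$.

Collect the spin-$\frac12$ fields into $\Psi^{\mathcal A}$, rescaled so that $\{\Psi^{\mathcal A},\Psi^{\mathcal B}\}=\eta^{\mathcal{AB}}\delta(\sigma-\sigma')$. In the full action the momenta acquire only terms bilinear in $\Psi$. Up to normalization, $\oint(G+i\widehat G)$ therefore takes the form

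$$\mathbb G=\oint\Big(\Psi^{\mathcal A}\mathcal J_{\mathcal A}-\tfrac16X_{\mathcal{ABC}}(Z)\Psi^{\mathcal A}\Psi^{\mathcal B}\Psi^{\mathcal C}\Big).\tag{3.3}$$

Its bracket with itself is

$$\begin{aligned}\{\mathbb G,\mathbb G\}=\oint\Big[&\mathcal J^{\mathcal A}\mathcal J_{\mathcal A}+\Psi^{\mathcal A}\partial_\sigma\Psi_{\mathcal A}+(F-X)_{\mathcal{ABC}}\Psi^{\mathcal A}\Psi^{\mathcal B}\mathcal J^{\mathcal C}\\&+\big(\tfrac14X_{\mathcal{AB}}{}^{\mathcal E}X_{\mathcal{CDE}}-\tfrac13\partial_{\mathcal A}X_{\mathcal{BCD}}\big)\Psi^{\mathcal A}\Psi^{\mathcal B}\Psi^{\mathcal C}\Psi^{\mathcal D}\Big].\end{aligned}\tag{3.4}$$

By (2.3), this bracket must be the generator of $\sigma$-translations, which is given by the first two terms. The third term then forces

$$X_{\mathcal{ABC}}=F_{\mathcal{ABC}},\tag{3.5}$$

and the quartic term vanishes by (3.2).

Conversely, take $X=F$. The parts of $\mathbb G$ that are odd and even under $\Psi^I\to-\Psi^I$ define $G$ and $\widehat G$. Since (3.4) is then even, $\{G,\widehat G\}=0$. The other two brackets define $T$ and $\widehat T$, and hence the Hamiltonian. Thus $(E,B,P)$ determine the whole model.

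### 3.2 Action

Promote $Z^M$ to a worldsheet superfield and introduce spinor superfields $\Phi_\alpha,\bar\Phi_{\bar\alpha}$. Consider

$$S=\int d^2z\,d^2\kappa\;L_0\Big|_{\partial Z\to DZ,\ \bar\partial Z\to\bar DZ,\ d\to\Phi,\ \bar d\to\bar\Phi},\tag{3.6}$$

with signs chosen so that it reduces to (2.1) when the spin-$\frac12$ components vanish.

For any $P$, the auxiliary components are eliminated algebraically. The remaining spin-$\frac12$ fields are the lowest components of $DZ^ME_M{}^\alpha$, $DZ^ME_M{}^a$, $\Phi_\alpha$ and their mirrors. The supercurrent has weight $(\frac32,0)$, so it equals $\Lambda^\alpha d_\alpha+\psi^a\Pi_a+w_\alpha\Pi^\alpha$ plus cubic terms.

The supercharges of (3.6) thus have the form (3.3), and they obey (2.3) by manifest supersymmetry. By (3.5), they coincide with those of [3]. The two models have the same phase space and Hamiltonian, so (3.6) is the B-RNS-GSS action.

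### 3.3 The U(1) condition

The cubic left-moving terms of $G$ are given by $F_{IJL}$. The couplings of left-moving bilinears to right-moving currents are given by $F_{IJ\bar L}$. The U(1) condition therefore implies

$$F_{\alpha\beta\gamma}=0,\qquad F_{\alpha\beta c}\propto(\gamma_c)_{\alpha\beta},\qquad F_{\alpha\beta\bar L}=F_{\alpha b\bar L}=0,\tag{3.7}$$

with a nonzero constant of proportionality, and the mirror equations.

On the frame (3.1), these fluxes take the following values.

- $F_{\alpha\beta\gamma}$ and $F_{\alpha\beta\bar\gamma}$ are components of $H$.
- $F_{\alpha\beta c}$ and $F_{\alpha\beta\bar c}$ are proportional to $T_{\alpha\beta c}\pm H_{\alpha\beta c}$, and likewise with $\beta\to\bar\beta$.
- The symmetric and antisymmetric parts of $F_{\alpha b\bar c}$ are proportional to $T_{\alpha(bc)}$ and $H_{\alpha bc}$.
- Given the above, $F_{\alpha\beta}{}^{\bar\gamma}\propto T_{\alpha\beta}{}^{\bar\gamma}$ and $F_{\alpha b}{}^{\bar\gamma}\propto T_{b\alpha}{}^{\bar\gamma}-(\gamma_bP)_\alpha{}^{\bar\gamma}$.

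So (3.7) and its mirror are exactly (2.4), and the classical conditions are equivalent to generalized supergravity. They do not imply (2.6), which fails for the $\eta$-deformed background [6, 15].

## 4 The Dirac operator

Define the density and divergences

$$\mu=e^{-2\phi}\,\mathrm{Ber}\,E,\qquad F_{\mathcal A}=\mathrm{div}_\mu\,\partial_{\mathcal A}.\tag{4.1}$$

Let $\Gamma^I$ generate the Clifford superalgebra of $V_+$, with $\{\Gamma^I,\Gamma^J\}=2\eta^{IJ}$, and set

$$\mathcal D=\Gamma^I\big(\partial_I+\tfrac12F_I\big)-\tfrac1{12}F_{IJL}\Gamma^{IJL},\qquad\nabla^+_{\bar I}=\partial_{\bar I}-\tfrac14F_{\bar IJL}\Gamma^{JL}.\tag{4.2}$$

Appendix A shows that, for arbitrary superfields,

$$\mathcal D^2+(\nabla^{+\bar I}+F^{\bar I})\nabla^+_{\bar I}=-\tfrac14\mathcal R,\tag{4.3}$$

$$[\nabla^+_{\bar J},\mathcal D]-F_{\bar I\bar JL}\Gamma^L\nabla^{+\bar I}=\tfrac12\mathcal R_{L\bar J}\Gamma^L,\tag{4.4}$$

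where

$$\begin{aligned}\mathcal R&=2\partial^{\bar I}F_{\bar I}+F^{\bar I}F_{\bar I}-\tfrac12F_{\bar I\bar JL}F^{\bar I\bar JL}-\tfrac16F_{\bar I\bar J\bar L}F^{\bar I\bar J\bar L},\\
\mathcal R_{L\bar J}&=\partial_LF_{\bar J}+(\partial^{\bar I}+F^{\bar I})F_{\bar I\bar JL}+F_{\bar I\bar J}{}^{N}F^{\bar I}{}_{NL}.\end{aligned}\tag{4.5}$$

Up to normalization, these are the generalized curvature scalar and Ricci tensor [10, 13, 16].

The fermionic directions of $V_+$ generate a Weyl algebra. We represent the $\Gamma^I$ on the space $\mathcal S$ of polynomials in a commuting spinor $\Lambda^\alpha$ with values in the Dirac spinors $S^+\oplus S^-$:

$$\Gamma^\alpha=\sqrt2\,\Lambda^\alpha,\qquad\Gamma^a=\gamma^a,\qquad\Gamma_\alpha=\sqrt2\,\partial/\partial\Lambda^\alpha.$$

The U(1) charge is now the polynomial degree. Write $\mathcal D_n$ for the part of $\mathcal D$ of degree $n$. It reverses chirality when $n$ is even and preserves it when $n$ is odd. In this language, (3.7) says

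$$\deg\nabla^+_{\bar I}\le0,\qquad\deg\mathcal D\le2,\qquad\mathcal D_2=\nu\,v^a\gamma_a,\quad v^a\equiv\Lambda\gamma^a\Lambda,\tag{4.6}$$

with $\nu$ a nonzero constant.

The variable $\Lambda$ is itself an element of $\mathcal S$, of degree one and with values in $S^+$. The Fierz identity gives $\mathcal D_2\Lambda=0$. Appendix B proves the converse that we need. For $u\in\mathcal S$ homogeneous of degree $n\le2$,

$$\mathcal D_2u=0\quad\Longrightarrow\quad u=f\,\Lambda+\mathcal D_2\zeta,\tag{4.7}$$

where $f$ is a scalar polynomial of degree $n-1$ and $\zeta$ has degree $n-2$. Terms of negative degree are absent.

## 5 Computation of $\nabla^+\epsilon=0$ and $\mathcal D\epsilon=0$

We now prove that (4.6) implies the existence of a spinor $\epsilon=\Lambda+\epsilon_0(Z)$, with $\epsilon_0$ of degree zero, and of a section $K$ of $V_+$ such that

$$\nabla^+_{\bar J}\epsilon=0,\qquad\mathcal D\epsilon=K_I\Gamma^I\epsilon.\tag{5.1}$$

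We then show that $K=0$ exactly when $\chi_\alpha=\nabla_\alpha\phi$. Note that $\Lambda$ is annihilated by the Lorentz generators, by $\Gamma_\alpha\Gamma_\beta$ and by the $\gamma$-traceless part of $\Gamma^a\Gamma_\alpha$. These generate the tangent group $\mathsf H_L$ of [12].

### 5.1 The Dirac equation

By (4.3) and (4.6), the operator $\mathcal D^2$ has degree $\le0$. Its part of degree three gives $\{\mathcal D_2,\mathcal D_1\}=0$, so $\mathcal D_2(\mathcal D_1\Lambda)=0$. By (4.7) there are superfields $K_\alpha$ and $\epsilon_0\in S^-$ with

$$\mathcal D_1\Lambda=k\Lambda-\mathcal D_2\epsilon_0,\qquad k\equiv K_\alpha\Gamma^\alpha.\tag{5.2}$$

This defines $\epsilon$. The remainder $r=(\mathcal D-k)\epsilon$ has only a part $r_1$ of degree one, valued in $S^-$, and a part $r_0$ of degree zero, valued in $S^+$. Since $k^2=0$,

$$\mathcal Dr=\mathcal D^2\epsilon-\{\mathcal D,k\}\epsilon+kr.$$

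Here $\{\mathcal D_2,k\}=0$, while $q\equiv\{\mathcal D_1,k\}$ is multiplication by a scalar quadratic polynomial. The terms of degree three give

$$\mathcal D_2r_1=-q\,\Lambda.\tag{5.3}$$

The left side vanishes on pure spinors, so $q$ does too. Hence $q=-2\nu K_av^a$ for some $K_a$. Since $\mathcal D_2\gamma^a\Lambda=2\nu v^a\Lambda$, equation (5.3) becomes

$$\mathcal D_2(r_1-K_a\gamma^a\Lambda)=0.$$

By (4.7), $\mathcal D_2$ has no $S^-$-valued kernel in degree one, so $r_1=K_a\gamma^a\Lambda$.

Finally, $r-K_a\gamma^a\epsilon$ has degree zero and lies in $S^+$. The spinors $\Gamma_\alpha\epsilon$ form a basis of $S^+$, so it equals $K^\alpha\Gamma_\alpha\epsilon$ for some $K^\alpha$. This proves the second equation of (5.1).

### 5.2 Covariant constancy

Let $\omega_{\bar J}$ be the degree-zero part of the connection term in $\nabla^+_{\bar J}$. The terms of degree two in (4.4) give $[\omega_{\bar J},\mathcal D_2]=0$.

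Subtract from $\omega_{\bar J}$ the Lorentz generator with the same $\gamma^{ab}$ part. The rest acts on the variable $\Lambda$ by a matrix $m$ with $\Lambda\gamma^am\Lambda=0$. This means $\gamma^am=-m^T\gamma^a$ for all $a$, so $m$ commutes with every $(\gamma^a)^{-1}\gamma^b$. By Schur's lemma $m$ is a multiple of the identity, and then $m=0$.

Thus $\omega_{\bar J}$ is a Lorentz generator and annihilates $\Lambda$. Consequently $\xi_{\bar J}\equiv\nabla^+_{\bar J}\epsilon$ has degree zero.

Now apply (4.4) to $\epsilon$ and use the Dirac equation:

$$(\mathcal D-K_I\Gamma^I)\xi_{\bar J}+F_{\bar I\bar JL}\Gamma^L\xi^{\bar I}=\big(\nabla^+_{\bar J}K_L-\tfrac12\mathcal R_{L\bar J}\big)\Gamma^L\epsilon.\tag{5.4}$$

The terms of degree two read $\mathcal D_2\xi_{\bar J}=s_{\bar J}\Lambda$, with $s_{\bar J}$ a linear polynomial. Restricting to pure spinors shows that $s_{\bar J}=0$. Then $\xi_{\bar J}=0$ by (4.7), which completes the proof of (5.1).

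The left side of (5.4) now vanishes. The spinors $\Gamma^L\epsilon$ are linearly independent, as their leading terms show, so

$$\mathcal R_{L\bar J}=2\nabla^+_{\bar J}K_L.\tag{5.5}$$

### 5.3 The dilaton

It remains to identify $K_\alpha$. The operator $\mathcal D_1$ is built from $\partial_\alpha+\frac12F_\alpha$, $F_{\alpha\beta}{}^\gamma$ and $F_{\alpha bc}$. Because $H_{\alpha\beta\bar\gamma}=H_{\alpha bc}=0$, the last two are anholonomy coefficients of $E_A$.

Express them through the Lorentz connection and torsion of Section 2, and move $\partial/\partial\Lambda$ to the right. The reordering produces a trace of $F_{\alpha\beta}{}^\gamma$. It cancels the contribution of $\mathrm{Ber}\,E$ to $\frac12F_\alpha$, since $T_{\alpha b}{}^c=T_{\alpha\bar\beta}{}^{\bar\gamma}=0$. The result is the exterior derivative restricted to polynomials in $E^\alpha\to\Lambda^\alpha$:

$$\tfrac1{\sqrt2}\mathcal D_1=\Lambda^\alpha(\nabla_\alpha-\nabla_\alpha\phi)+\tfrac12\Lambda^\alpha\Lambda^\beta T_{\alpha\beta}{}^\gamma\frac{\partial}{\partial\Lambda^\gamma}.$$

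The Lorentz connection annihilates $\Lambda$, and (2.5) gives

$$\tfrac1{\sqrt2}\mathcal D_1\Lambda=\Lambda^\alpha(\chi_\alpha-\nabla_\alpha\phi)\,\Lambda-\tfrac12v^a\gamma_a\chi.$$

Comparison with (5.2) shows that $\epsilon_0\propto\chi$ and

$$K_\alpha=\chi_\alpha-\nabla_\alpha\phi.\tag{5.6}$$

Suppose that $K_\alpha=0$. Then $q=0$, so $K_a=0$ and $\mathcal D\epsilon$ has degree zero. Since $\mathcal D^2\epsilon$ has degree $\le1$, we get $\mathcal D_2(\mathcal D\epsilon)=0$, and (4.7) gives $\mathcal D\epsilon=0$. Thus $K=0$.

Equation (5.5), together with (4.3) applied to $\epsilon$, now shows that in every standard Type II background

$$\boxed{\ \mathcal R_{I\bar J}=0,\qquad\mathcal R=0\ }\tag{5.7}$$

as superfield equations, for all values of the indices.

## 6 Super-Weyl anomaly and central charge

We now turn (5.5) and (5.7) into statements about the quantum theory.

### 6.1 Results for the general sigma model

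Consider an $\mathcal N=(1,1)$ sigma model in $n$ dimensions with nondegenerate metric $g$, three-form $h$ and dilaton $\phi'$. Here $V_\pm$ are the graphs of $\pm g$ and $\mu=e^{-2\phi'}\sqrt g$. The expressions (4.5) become

$$\begin{aligned}-2\mathcal R_{I\bar J}&\;\leftrightarrow\;R_{MN}-\tfrac14h^2_{MN}+2\nabla_M\nabla_N\phi'\pm\tfrac12e^{2\phi'}\nabla^P(e^{-2\phi'}h_{PMN}),\\2\mathcal R&=R+4\nabla^2\phi'-4(\nabla\phi')^2-\tfrac1{12}h^2.\end{aligned}$$

We use two published results, which are not rederived here.

**(i)** The super-Weyl anomaly coefficient and the central charge are [17]

$$\bar\beta_{I\bar J}=-2\alpha'\mathcal R_{I\bar J}+O(\alpha'^2),\qquad c=\tfrac32n-3\alpha'\mathcal R+O(\alpha'^2).\tag{6.1}$$

**(ii)** In a suitable covariant scheme, both errors in (6.1) are $O(\alpha'^4)$. The first correction is the four-loop $\zeta(3)$ term. See [18] for $h=0$ and [19] for $h\neq0$. Equivalently, the tree-level NS-NS equations, including the dilaton equation, have no corrections of relative order $\alpha'$ or $\alpha'^2$ [20].

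Both results are identities among index contractions whose coefficients do not depend on $n$. The Feynman rules on a supermanifold differ only by Koszul signs. The results therefore hold there too, with $n$ the superdimension, as in [9].

### 6.2 Invertible $P$

When $P$ is invertible, $\Phi$ and $\bar\Phi$ can be integrated out of (3.6). This leaves a sigma model with nondegenerate metric, with $n=10-32$, and with the subbundles $V_\pm$ of Section 3.

The fermionic block of its metric is built from $P^{-1}$, so $\sqrt{\mathrm{Ber}\,g}\propto\mathrm{Ber}\,E\,\det P$. The Gaussian integral shifts the dilaton to $\phi'=\phi+\frac12\log\det P$ [21]. The density of this sigma model is therefore (4.1).

Combining (5.7) with (i) and (ii), and adding the non-minimal sector, we obtain

$$\bar\beta_{I\bar J}=O(\alpha'^4),\qquad c=\tfrac32(10-32)+48+O(\alpha'^4)=15+O(\alpha'^4).\tag{6.2}$$

The standard $\mathcal N=(1,1)$ BRST charge is thus conserved and nilpotent through this order.

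### 6.3 Arbitrary $P$

For singular $P$ we work directly with (3.6), in which $P$ appears only in vertices. Its one-loop anomaly and the order-$\alpha'$ term of its central charge are polynomial in $P$ and its derivatives. So are $\mathcal R_{I\bar J}$ and $\mathcal R$.

For *unconstrained* superfields, (6.1) relates these polynomials whenever $\det P\ne0$. It therefore relates them for all $P$. By (5.7), the one-loop anomaly vanishes and $c=15+O(\alpha'^2)$ in every standard Type II background.

In a generalized supergravity background, (5.5) gives instead

$$\bar\beta_{I\bar J}=-4\alpha'\nabla^+_{\bar J}K_I+O(\alpha'^2).\tag{6.3}$$

This is the variation of $V_\pm$ under a generalized Lie derivative along $K$, that is, a superdiffeomorphism combined with a gauge transformation of $B$. The model is therefore one-loop scale invariant.

If (6.3) vanishes for some $\phi$, then $K$ and its mirror are parallel. Unless $V_+$ or $V_-$ has a nonzero parallel section, (5.6) and its mirror then give (2.6). Apart from that exceptional case, one-loop Weyl invariance is *equivalent* to standard Type II supergravity.

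## 7 B-RNS-GSS formalism on $AdS_5\times S^5$ and on plane waves

### 7.1 $AdS_5\times S^5$

Here $P^{\alpha\bar\beta}\propto\eta^{\alpha\bar\beta}$ is invertible, $\chi=0$ and $\phi$ is constant. Let $g$ be a $PSU(2,2|4)$-valued worldsheet superfield, with $J=g^{-1}Dg$ and $\bar J=g^{-1}\bar Dg$. By Section 3, the matter action of [3], including all its quartic couplings, is

$$S=\int d^2z\,d^2\kappa\ \mathrm{Str}\Big(\tfrac12J_2\bar J_2+\tfrac14J_1\bar J_3+\tfrac34J_3\bar J_1\Big).$$

Equation (6.2) establishes its superconformal invariance through three loops. The same equation applies to the D$p$-brane solutions away from their sources, where $P$ is a nonzero multiple of a single product of gamma matrices.

### 7.2 Plane waves

We now prove invariance to all orders for every bosonic Type II solution of the form

$$ds^2=2\,du\,dv+A_{ij}(u)x^ix^jdu^2+dx^idx^i,\quad H=du\wedge h_2(u),\quad F_p=du\wedge f_{p-1}(u),\quad\phi=\phi(u),$$

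where $h_2$ and $f_{p-1}$ are transverse forms. No supersymmetry is assumed, and $P$ is singular.

Exactness of such waves has been argued from effective actions [22], and on the worldsheet for supersymmetric waves in other formalisms [23]. We use their homothety, in the spirit of [24].

Give $(u,x^i,v)$ the weights $(0,1,2)$. On the component fields, the corresponding rescaling by $t$ acts as the product of two symmetries of (2.4). One is the constant scaling

$$E^a\to tE^a,\quad(E^\alpha,E^{\bar\alpha})\to t^{1/2}(E^\alpha,E^{\bar\alpha}),\quad B\to t^2B,\quad P\to t^{-1}P.$$

The other is a constant boost in the $(u,v)$ plane, which multiplies spinor components by $t^{\pm1/2}$.

In Wess-Zumino gauge the superfields follow from the component fields by a recursion in $\theta$ that is covariant under both symmetries [25]. They are therefore homogeneous if each component of $\theta$ and of the spinor vielbein is given weight $\frac12\pm\frac12$.

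Give each component of $\Phi$ and $\bar\Phi$ weight 2 minus that of the vielbein it multiplies. Then (3.6) has weight 2, the Fradkin-Tseytlin term has weight 0, and *every worldsheet field has non-negative weight*. Coupling to worldsheet supergravity does not change this.

Expand around $x=v=\theta=0$. Each vertex has total weight 2, and each propagator joins two fields whose weights add up to 2. The external legs of a connected $\ell$-loop diagram thus have total weight $2-2\ell$. Each Fradkin-Tseytlin vertex or one-loop counterterm lowers this by a further 2.

Negative total weight is impossible, so there are no diagrams beyond one-loop order, not even vacuum diagrams. The one-loop anomaly vanishes by Section 6.3. Hence $\bar\beta=0$ and $c=15$ to all orders in $\alpha'$.

## 8 Conclusion

The Type II B-RNS-GSS string has been shown to be superconformal with critical central charge at one loop in every supergravity background. The same holds through three loops when $P$ is invertible, and to all orders for plane waves. The mechanism is the Killing spinor $\epsilon=\Lambda+\epsilon_0$, which the U(1) condition provides in every background.

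Several questions remain. The three-loop statement rests on result (ii), which assumes a nondegenerate metric, and we have not extended it to general singular $P$. At four loops a generic background should be corrected by the $\zeta(3)$ term, and invariance of $AdS_5\times S^5$ to all orders is not proven here. We have also not studied the quantum form of the U(1) condition on physical states, which may require coupling the non-minimal variables to the background.

Since (3.6) is an ordinary $\mathcal N=(1,1)$ sigma model, its four-loop anomaly is the NS-NS one evaluated on superspace. This suggests a way to obtain the $\alpha'^3$ couplings of the Ramond-Ramond fields from those of the NS-NS sector.

## A Square of the Dirac operator

On the Clifford superalgebra of $V_+\oplus V_-$, consider

$$\mathbb D=\Gamma^{\mathcal A}\big(\partial_{\mathcal A}+\tfrac12F_{\mathcal A}\big)-\tfrac1{12}F_{\mathcal{ABC}}\Gamma^{\mathcal{ABC}}.$$

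In the faithful representation on differential forms, $\mathbb D/\sqrt2$ is the $H$-twisted exterior derivative conjugated by $e^{-\phi}$ [13, 16]. Hence $\mathbb D^2=0$.

Define $\widetilde\nabla_{\bar I}=\nabla^+_{\bar I}+\frac12F_{\bar I}$ and $W_{\bar I\bar J}=-\frac14F_{\bar I\bar JL}\Gamma^L$. Then

$$\mathbb D=\mathcal D+\Gamma^{\bar I}\widetilde\nabla_{\bar I}+\Gamma^{\bar I\bar J}W_{\bar I\bar J}-\tfrac1{12}F_{\bar I\bar J\bar L}\Gamma^{\bar I\bar J\bar L}.\tag{A.1}$$

Both $\mathcal D$ and $W$ anticommute with $\Gamma^{\bar I}$. We expand $\mathbb D^2$ in antisymmetrized products of the $\Gamma^{\bar I}$, whose coefficients vanish separately.

The term with no $\Gamma^{\bar I}$ comes from the squares of the four terms of (A.1):

$$\mathcal D^2+\widetilde\nabla^{\bar I}\widetilde\nabla_{\bar I}-\tfrac18F_{\bar I\bar JL}F^{\bar I\bar JL}-\tfrac1{24}F_{\bar I\bar J\bar L}F^{\bar I\bar J\bar L}=0.$$

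Expanding $\widetilde\nabla$ gives (4.3).

The term with one $\Gamma^{\bar J}$ comes from the cross terms of the second term of (A.1) with the first and third. The last two terms of (A.1) combine into a commutator of rank three and do not contribute. Thus

$$[\widetilde\nabla_{\bar J},\mathcal D]+2\big(\widetilde\nabla^{\bar I}W_{\bar I\bar J}+W_{\bar I\bar J}\widetilde\nabla^{\bar I}\big)=0.$$

Using $[\nabla^+_{\bar I},\Gamma_N]=F_{\bar INL}\Gamma^L$ to move the derivatives to the right gives (4.4).

## B The kernel of $\mathcal D_2$

We prove (4.7) from three standard facts about pure spinors $\lambda\neq0$ in ten dimensions.

- As $\eta$ varies, the vectors $\lambda\gamma^a\eta$ span a maximal null subspace. The only Dirac spinors that this subspace annihilates are the multiples of $\lambda$.
- Homogeneous regular functions on the punctured pure spinor cone are restrictions of polynomials.
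- The ideal of the cone is generated by the $v^a$.

Let $v^a\gamma_au=0$, with $u$ of degree $n\le2$. Put $\Lambda=\lambda+t\eta$. The term of first order in $t$ is

$$(\lambda\gamma^a\eta)\,\gamma_au(\lambda)=0\quad\text{for all }\eta.$$

So $u(\lambda)=f(\lambda)\lambda$, where $f$ is regular and homogeneous of degree $n-1$. It is therefore a polynomial, and it vanishes if $n=0$.

The difference $u-f\Lambda$ vanishes on the cone. For $n\le1$ it is zero. For $n=2$ it equals $v_a\zeta^a$ with constant spinors $\zeta^a$, and $v_av_b\gamma^a\zeta^b=0$.

Since $v^a$ ranges over all complex null vectors, $\gamma^a\zeta^b+\gamma^b\zeta^a=2\eta^{ab}\zeta'$ for some $\zeta'$. Setting $a=b$ gives $\zeta^a=\gamma^a\zeta'$. Hence $u=f\Lambda+v^a\gamma_a\zeta'$, which is (4.7).

## References

[1] N. Berkovits, arXiv:2106.04448.

[2] N. Berkovits, O. Chandia, J. Gomide and L. N. S. Martins, arXiv:2211.06899.

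[3] O. Chandia and J. Gomide, arXiv:2310.02182.

[4] N. Berkovits and P. Howe, hep-th/0112160.

[5] O. Chandia, arXiv:2507.05492.

[6] A. A. Tseytlin and L. Wulff, arXiv:1605.04884.

[7] O. A. Bedoya and O. Chandia, hep-th/0609161.

[8] N. Berkovits, hep-th/0411170.

[9] N. Berkovits, M. Bershadsky, T. Hauer, S. Zhukov and B. Zwiebach, hep-th/9907200; D. Kagan and C. A. S. Young, hep-th/0512250.

[10] W. Siegel, hep-th/9305073; M. Hatsuda, K. Kamimura and W. Siegel, arXiv:1403.3887.

[11] M. Cederwall, arXiv:1603.04684.

[12] D. Butter, arXiv:2209.07296.

[13] A. Coimbra, C. Strickland-Constable and D. Waldram, arXiv:1107.1733.

[14] A. Alekseev and T. Strobl, hep-th/0410183.

[15] G. Arutyunov, S. Frolov, B. Hoare, R. Roiban and A. A. Tseytlin, arXiv:1511.05795.

[16] P. Ševera and F. Valach, arXiv:1810.07763.

[17] C. G. Callan, D. Friedan, E. Martinec and M. Perry, Nucl. Phys. B262 (1985) 593; E. Braaten, T. Curtright and C. Zachos, Nucl. Phys. B260 (1985) 630.

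[18] L. Alvarez-Gaumé, D. Z. Freedman and S. Mukhi, Ann. Phys. 134 (1981) 85; M. T. Grisaru, A. van de Ven and D. Zanon, Nucl. Phys. B277 (1986) 409.

[19] A. A. Deriglazov and S. V. Ketov, Nucl. Phys. B359 (1991) 498; S. V. Ketov, *Quantum Non-linear Sigma-Models*, Springer (2000).

[20] R. R. Metsaev and A. A. Tseytlin, Nucl. Phys. B293 (1987) 385; D. J. Gross and J. H. Sloan, Nucl. Phys. B291 (1987) 41.

[21] T. H. Buscher, Phys. Lett. B201 (1988) 466; N. Berkovits and J. Maldacena, arXiv:0807.3196.

[22] G. T. Horowitz and A. R. Steif, Phys. Rev. Lett. 64 (1990) 260; S. Kar, A. Kumar and G. Sengupta, hep-th/9601171; J. G. Russo and A. A. Tseytlin, hep-th/0208114.

[23] N. Berkovits, hep-th/0203248; N. Berkovits and J. Maldacena, hep-th/0208092.

[24] H.-J. Schmidt, gr-qc/9404037.

[25] L. Wulff, arXiv:1304.6422.
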